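# On the Lie algebras which arise as limits of $SU(N)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** The large-$N$ limit of $SU(N)$ depends on the bases in which it is taken, and it has been argued to be much larger than $SDiff(T^2)$. We determine exactly how large it is. A table of structure constants is a limit of those of $su(N)$ in orthonormal bases, with each commutator converging in norm, if and only if it is totally antisymmetric, has square-summable rows and obeys the Jacobi identity. In particular, every real Lie algebra of countably infinite dimension with an invariant inner product is such a limit.

## I. Introduction

In suitable bases, the structure constants of $su(N)$ converge to those of the Hamiltonian vector fields on the sphere [1] or on the torus [2]. This fact underlies the matrix regularization of membranes [3]. Swain [4] pointed out that on the torus the convergence fails for modes of order $N$, and concluded that the large-$N$ limit of $SU(N)$ is much larger than $SDiff(T^2)$.

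Many other limits are known. Hoppe and Schaller [5] found infinitely many non-isomorphic ones. Bordemann, Hoppe, Schaller and Schlichenmaier [6] gave axioms for such "quasi-limits". Bordemann, Meinrenken and Schlichenmaier [7] proved that the Poisson algebra of every quantizable compact Kähler manifold is one. Their Toeplitz method has been extended to prequantizable compact symplectic manifolds [8], and Sako [9] has recently treated varieties defined by Casimir polynomials. Zunger [10] argued that the classical series all have the same limit. These constructions start from a particular algebra or geometry. To our knowledge the set of all limits has not been identified.

The purpose of this paper is to identify it. We call a basis $E_a$ of $su(N)$ *orthonormal* if $\operatorname{tr}E_a^\dagger E_b=\kappa\,\delta_{ab}$ for some $\kappa>0$. We write $[E_a,E_b]=\sum_c f^N_{abc}E_c$, and put $f^N_{abc}=0$ if an index exceeds $N^2-1$. A real table $f_{abc}$, with $a,b,c\ge1$, is a *limit* if for some such bases, along a sequence $N\to\infty$,

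$$\sum_c\left(f^N_{abc}-f_{abc}\right)^2\to0\qquad\text{for all }a,b.\tag{1}$$

This is the sense in which the real form of the torus basis converges. We show in Theorem 1 that the obvious necessary conditions on $f$ are sufficient.

Three ideas in the proof are borrowed. Flat pieces with a prescribed distribution can be joined along interfaces of negligible cost, as in the work of Burago and Ivanov [11] and of De Rosa, Lei and Young [12] on surfaces. Position operators compressed to a band have its curvature as their commutator, as in the quantum Hall effect [13]. Vector bundles can be produced as cokernels of Toeplitz operators, as in Atiyah's proof of Bott periodicity [14].

## II. The Lie algebras with an invariant inner product

An inner product on a real Lie algebra, always taken positive definite, is *invariant* if $\langle[x,y],z\rangle=\langle x,[y,z]\rangle$. To elements $x_1,\dots,x_D$, with $D\ge2$, we attach the *triple*

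$$g_{ab}=\langle x_a,x_b\rangle,\qquad f_{abc}=\langle[x_a,x_b],x_c\rangle,\qquad R_{abcd}=\langle[x_a,x_b],[x_c,x_d]\rangle .$$

For an invariant inner product it has three properties.

* **(A1)** $g$ is symmetric, $f$ is totally antisymmetric, and $R_{abcd}=-R_{bacd}=R_{cdab}$.
* **(A2)** $R_{abcd}+R_{bcad}+R_{cabd}=0$. This follows from the Jacobi identity.
* **(A3)** The symmetric matrix with blocks $g,f,R$, indexed by the $a$ and by the pairs $a<b$, is positive semidefinite.

We call any triple with these properties *admissible*. A *rescaling* of a triple is $(\alpha^2g,\alpha\beta f,\beta^2R)$ with $\alpha,\beta>0$.

We first represent admissible triples by classical objects. Let $\Lambda$ be the exterior algebra of $\mathbb R^D$, with generators $e_a$ and contractions $\iota_a$. For a vector $s$ and a $\Lambda$-valued function $S$, put

$$\iota_s=\sum_as_a\iota_a,\qquad \operatorname{div}S=\sum_a\iota_a\frac{\partial S}{\partial x_a}.$$

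A bivector is written $\theta=\sum_{a<b}\theta_{ab}\,e_a\wedge e_b$, and $e^\theta$ is its exponential in $\Lambda$. The triple of a measure $\nu$ on $\mathbb R^D\times\Lambda^2$ consists of its second moments,

$$g_{ab}=\int x_ax_b\,d\nu,\qquad f_{abc}=\int\theta_{ab}x_c\,d\nu,\qquad R_{abcd}=\int\theta_{ab}\theta_{cd}\,d\nu .$$

**Lemma 1.** *Let $(g,f,R)$ be admissible, with $g$ positive definite. Let $(x,\theta)$ be the centred Gaussian with these second moments, and let $\gamma$ be the density of $x$. There is a Schwartz function $S$, with values in $\bigoplus_{\ell\ge1}\Lambda^{2\ell+1}$, such that*

$$\gamma(x)\,\mathbb E\left[e^\theta-1\mid x\right]=\operatorname{div}S(x).$$

*Proof.* The Gaussian exists by (A3). Regard $f$ as the trivector $\sum_{a<b<c}f_{abc}\,e_a\wedge e_b\wedge e_c$. By (A1), $\mathbb E[(\xi\cdot x)\theta]=\iota_\xi f$. By (A2), $\mathbb E[\theta\wedge\theta]=0$. The even part of $\Lambda$ is commutative, so Wick's formula gives

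$$\mathbb E\left[e^{i\xi\cdot x}e^\theta\right]=\hat\gamma(\xi)\exp(i\iota_\xi f),\qquad \hat\gamma(\xi)=\int e^{i\xi\cdot x}\gamma(x)\,dx .$$

Define $S$ by the finite sum

$$\hat S(\xi)=-\hat\gamma(\xi)\sum_{\ell\ge1}\frac1{\ell!}\,f\wedge(i\iota_\xi f)^{\ell-1}.$$

It is real and Schwartz. Since $\iota_\xi^2=0$, we have $-i\iota_\xi\hat S=\hat\gamma\,(\exp(i\iota_\xi f)-1)$. This is the Fourier transform of the required identity. ∎

Next we discretize. The hyperplanes $x_a\in h\mathbb Z$ and $x_a-x_b\in h\mathbb Z$ cut $\mathbb R^D$ into simplices $\sigma$ with vertices in $h\mathbb Z^D$. A *polyhedral model* of mesh $h$ consists of the following data:

* weights $w(\sigma,\theta)\ge0$, nonzero for only finitely many pairs;
* a continuous, compactly supported function $S$, affine on each simplex, with values in $\bigoplus_{\ell\ge1}\Lambda^{2\ell+1}$.

We require that on every simplex

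$$\sum_\theta w(\sigma,\theta)\left(e^\theta-1\right)=\operatorname{div}S|_\sigma,\tag{2}$$

and that $w(\sigma):=\sum_\theta w(\sigma,\theta)$ be positive unless $S$ vanishes on $\sigma$.

The triple of the model is that of the measure $\nu=\sum w(\sigma,\theta)\,dx|_\sigma\otimes\delta_\theta$. The model is *integral* if $h=1$ and the weights, the bivectors which occur and the vertex values $S(v)$ all have integer coordinates.

**Lemma 2.** *Every admissible triple is a limit of rescalings of triples of integral polyhedral models.*

*Proof.* Adding a small multiple of the identity to $g$, we may assume that Lemma 1 applies. Put $\|\phi\|=\int(1+|x|^2)|\phi|\,dx$. Fix $\varepsilon>0$ and take $h$ rational and small.

Cut $S$ off smoothly far from the origin, interpolate it at the vertices, and round the nonzero vertex values to rationals. This gives a piecewise affine $S_h$ with $\|\operatorname{div}S_h-\operatorname{div}S\|<\varepsilon$.

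Write $\theta=Kx+\zeta$, with $K$ linear and $\zeta$ independent of $x$. Choose a large box. Then choose a random bivector $\zeta'$ with finitely many rational values and rational probabilities, whose moments up to degree $D$ are close to those of $\zeta$. For $\sigma$ in the box, let $\rho_\sigma\ge0$ and $K_\sigma$ be rational approximations to $\gamma(x)$ and $Kx$ at a point of $\sigma$. Let $w(\sigma,\cdot)$ be $\rho_\sigma$ times the law of $K_\sigma+\zeta'$, and put $w=0$ outside the box. Gaussian decay and uniform continuity on the box allow us to arrange that

$$\Big\|\sum_\theta w(\sigma(x),\theta)\,p(\theta)-\gamma(x)\,\mathbb E[p(\theta)\mid x]\Big\|<\varepsilon$$

for every monomial $p$ of degree at most $D$. Here $\sigma(x)$ is the simplex containing $x$. The triple of $w$ is then within $O(\varepsilon)$ of $(g,f,R)$. The defect in (2),

$$\eta=\operatorname{div}S_h-\sum_\theta w(\sigma,\theta)\left(e^\theta-1\right),$$

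is rational, piecewise constant and compactly supported. It has only components of positive even degree, and $\|\eta\|=O(\varepsilon)$.

This defect can be removed exactly. For $I=\{a_1<\dots<a_{2\ell}\}$, consider the bivectors $\theta=\sum_j\epsilon_j\,e_{a_{2j-1}}\wedge e_{a_{2j}}$ with signs $\epsilon_j=\pm1$. Then $e^\theta=\prod_j(1+\epsilon_j\,e_{a_{2j-1}}\wedge e_{a_{2j}})$. The average of $e^\theta-1$ over the signs with $\prod_j\epsilon_j=\pm1$ is therefore $\pm e_I$. On each simplex, and for each $I$, spread an additional weight $|\eta_I|$ evenly over the bivectors for which this sign is that of $\eta_I$.

Now (2) holds with $S_h$. The triple has changed by $O(\varepsilon)$, because the added bivectors are bounded. A small rational weight at $\theta=0$ on finitely many simplices secures the positivity condition without affecting (2).

It remains to clear denominators. Dilate $x$ to make $h=1$, replacing $S_h(x)$ by $S_h(hx)/h$. Multiply every $\theta$ by a suitable integer $t$, and the part of $S_h$ of degree $2\ell+1$ by $t^\ell$. Finally multiply $w$ and $S_h$ by a suitable integer. Each step preserves (2) and rescales the triple. ∎

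## III. The Lie algebra of $SU(N)$

We now turn polyhedral models into matrices.

**Proposition 3.** *The triple of an integral polyhedral model is a limit of triples of anti-Hermitian matrices, taken with inner products $\lambda\operatorname{tr}A^\dagger B$, where the size of the matrices and $\lambda>0$ may vary.*

Let $T^D=\mathbb R^D/2\pi\mathbb Z^D$ have coordinates $k_a$. We identify its real cohomology with $\Lambda$ by $e_a=dk_a/2\pi$, and use three standard facts.

* **(K1)** The Chern character maps $K^0(T^D)$ and $K^1(T^D)$ isomorphically onto the even and odd parts of $\Lambda\mathbb Z^D$. We normalize it so that the function $e^{ik_a}$ has character $e_a$. Every class in $K^1$ is represented by a map $T^D\to GL_m(\mathbb C)$, which by uniform approximation may be taken to be a trigonometric polynomial.
* **(K2)** Complex vector bundles of rank at least $D/2$ over $T^D$ are isomorphic if they have the same class in $K^0$ [15].
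* **(K3)** Let $G:T^D\times S^1\to GL_m(\mathbb C)$ have character $\beta+e_0\wedge\alpha$, where $\alpha,\beta\in\Lambda$ and $e_0$ is the class of the circle. The family of Toeplitz operators with symbols $G(k,\cdot)$ has $\operatorname{ch}([\operatorname{coker}]-[\ker])=\alpha$ [14].

Fact (K3) is Bott periodicity. Symbols independent of $z\in S^1$ contribute nothing, and for a family of projections $p(k)$ the symbol $zp+1-p$ has cokernel $\operatorname{ran}p$.

*Proof of Proposition 3.* Write $S=\sum_{v\in\mathcal V}S(v)\varphi_v$. Here $\mathcal V$ is the finite set of vertices with $S(v)\ne0$, and $\varphi_v$ is the piecewise affine function equal to 1 at $v$ and to 0 at all other vertices. On a simplex $\sigma$ it has an integer constant term and a gradient $s_{v,\sigma}\in\{-1,0,1\}^D$.

**Step 1. Bundles of constant curvature.** For an integer $q\geq1$ and an integral bivector $\theta$, there is a Hermitian bundle $V_\theta$ over $T^D$ with a unitary connection such that

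$$\operatorname{rank}V_\theta=q^D,\qquad[\nabla_a,\nabla_b]=-\frac{i\theta_{ab}}{2\pi q},\qquad\operatorname{ch}V_\theta=q^De^{\theta/q}.\tag{3}$$

Indeed, on the cover $\mathbb R^D/2\pi q\mathbb Z^D$ the form $\theta/q$ has integer periods. It is thus the Chern form of a line bundle there, and we push this bundle forward. Put $V_\sigma=\bigoplus_\theta V_\theta^{\oplus w(\sigma,\theta)}$.

Let $S^{(\ell)}(v)$ be the part of $S(v)$ of degree $2\ell+1\le D$. By (K1), choose an invertible matrix trigonometric polynomial with character $S^{(\ell)}(v)$. Let $r\ge1$ bound $|j|_1$ for all frequencies $j$ in these finitely many polynomials. For each $v$, take $q^{D-\ell}$ copies of the $\ell$th polynomial and form the direct sum over $\ell$:

$$G_v(k)=\sum_{|j|_1\le r}G_{v,j}\,e^{ij\cdot k},\qquad\operatorname{ch}G_v=\sum_{\ell\ge1}q^{D-\ell}S^{(\ell)}(v).$$

The size $m_v$ of $G_v$ is $O(q^{D-1})$. We fix $q$ so large that $q^D\ge D$ and $q^D\ge r\sum_vm_v$. The positivity condition on the model then gives

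$$b_\sigma:=q^Dw(\sigma)-r\sum_{v\in\sigma\cap\mathcal V}m_v\ \ge0 .$$

Equations (2) and (3) give

$$\operatorname{ch}V_\sigma=q^Dw(\sigma)+\sum_{v\in\sigma\cap\mathcal V}\iota_{s_{v,\sigma}}\operatorname{ch}G_v .\tag{4}$$

**Step 2. The same bundles as cokernels.** For $v\in\sigma\cap\mathcal V$, write $s=s_{v,\sigma}$ and $z=e^{it}$, and put

$$W_{v,\sigma}(k)=z^rG_v(k+ts)=\sum_jG_{v,j}\,e^{ij\cdot k}z^{r+s\cdot j}.$$

This is a polynomial in $z$, invertible on $|z|=1$. Multiplication by it is bounded below on the Hardy space $\ell^2(\mathbb N_0)\otimes\mathbb C^{m_v}$. The orthogonal projection $p_{v,\sigma}(k)$ onto the cokernel has finite rank and is smooth in $k$.

The map $(k,t)\mapsto k+ts$ pulls $\beta\in\Lambda$ back to $\beta+e_0\wedge\iota_s\beta$. By (K3), the range of $p_{v,\sigma}$ therefore has character $rm_v+\iota_s\operatorname{ch}G_v$. Its rank is $rm_v$, because $\operatorname{ch}G_v$ has no part of degree one.

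Let $b=\max_\sigma b_\sigma$ and

$$\mathcal K=\mathbb C^b\oplus\bigoplus_{v\in\mathcal V}\ell^2(\mathbb N_0)\otimes\mathbb C^{m_v}.$$

Define a projection $p_\sigma(k)$ on $\mathcal K$ as follows. On $\mathbb C^b$ it selects the first $b_\sigma$ coordinates. On the summand $v$ it is $p_{v,\sigma}(k)$ if $v\in\sigma$, and zero otherwise.

By (4), the range of $p_\sigma$ has the same character as $V_\sigma$. Their common rank is zero or at least $D$. By (K1) and (K2) they are isomorphic, and we may take the isomorphism smooth and unitary. It carries the connection of $V_\sigma$ to

$$\nabla^\sigma_a=p_\sigma\Big(\frac\partial{\partial k_a}+B^\sigma_a(k)\Big)p_\sigma ,\tag{5}$$

where $B_a^\sigma=p_\sigma B^\sigma_ap_\sigma$ is smooth and anti-Hermitian.

We identify $L^2(T^D)$ with $\ell^2(\mathbb Z^D)$ by $e^{in\cdot k}\leftrightarrow\delta_n$. Then $\partial/\partial k_a$ becomes $in_a$, and $p_\sigma$ and $B^\sigma_a$ become translation invariant operators on $\mathcal H=\ell^2(\mathbb Z^D)\otimes\mathcal K$. We write $\partial_aY=[in_a,Y]$.

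**Step 3. A projection of finite rank.** Let $L$ be a large integer. All bounds below are uniform in $L$.

Fix $v\in\mathcal V$ and put $u(n)=L\varphi_v(n/L)$. This is a nonnegative integer, and $|u(n+j)-u(n)|\le|j|_1$. On $\ell^2(\mathbb Z^D\times\mathbb N_0)\otimes\mathbb C^{m_v}$ we can therefore define

$$W(\delta_{n,\tau}\otimes\xi)=\sum_j\delta_{n+j,\ \tau+r+u(n+j)-u(n)}\otimes G_{v,j}\,\xi .$$

Relabel the source by $(n,u(n)-\tau-r)$ and the target by $(n,u(n)-\tau)$. Then $W$ is a restriction of convolution by $G_v$ on $\ell^2(\mathbb Z^D\times\mathbb Z)\otimes\mathbb C^{m_v}$, which leaves the last coordinate unchanged. Hence $W$ is bounded above and below.

The operator $\partial_aW$ is obtained by replacing $G_{v,j}$ with $ij_aG_{v,j}$, so it is bounded as well. It follows that the projection

$$Q=1-W(W^\dagger W)^{-1}W^\dagger$$

has bounded derivatives $\partial_aQ$.

Let $\Pi$ and $\Pi'$ be the finite rank projections onto $\tau<u(n)$ and $\tau<u(n)-r$. The definition of $W$ gives $\Pi W=W\Pi'$. Thus $\Pi'$ commutes with $W^\dagger W$, and $\Pi$ commutes with $Q$. So $P_v=\Pi Q$ is the projection onto $\operatorname{ran}\Pi\ominus W\operatorname{ran}\Pi'$, and

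$$\operatorname{rank}P_v=m_v\sum_n\min(u(n),r)=L^D\big(rm_v\operatorname{vol}\{\varphi_v>0\}+o(1)\big).$$

Since $\Pi$ commutes with $n_a$, the derivative $\partial_aP_v=\Pi\,\partial_aQ$ is bounded.

Assign each site $n$ to one simplex containing $n/L$, and let $\chi_\sigma$ project onto the sites assigned to $\sigma$. On $\ell^2(\mathbb Z^D)\otimes\mathbb C^b$, let $P_0$ select the first $b_\sigma$ coordinates at each site assigned to $\sigma$. Put $P=P_0\oplus\bigoplus_vP_v$. This projection on $\mathcal H$ is supported on sites with $|n|=O(L)$, its derivatives $\partial_aP$ are bounded, and

$$L^{-D}\operatorname{tr}P\to q^D\sum_\sigma w(\sigma)\operatorname{vol}\sigma .\tag{6}$$

**Step 4. The matrices.** On the finite dimensional space $\operatorname{ran}P$ define the anti-Hermitian operators

$$A_a=P(in_a+B_a)P,\qquad B_a=\sum_\sigma\chi_\sigma B^\sigma_a\chi_\sigma .$$

The sum is finite and each $\chi_\sigma$ commutes with the positions. Hence $B_a$ and $\partial_bB_a$ are bounded. With $C_a=PB_aP$, the commutativity of the positions gives

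$$F_{ab}:=[A_a,A_b]=P\big([\partial_aP,\partial_bP]+\partial_aC_b-\partial_bC_a+[C_a,C_b]\big)P .\tag{7}$$

In particular $F_{ab}$ is bounded in operator norm, including at the interfaces between simplices. With $p_\sigma$ and $B^\sigma$ in place of $P$ and $B$, formula (7) is the curvature of the connection (5).

**Step 5. The traces.** Let $Y$ be one of $P$, $F_{ab}^\dagger$ and $F_{ab}^\dagger F_{cd}$. Let $Y^\sigma(k)$ be the same expression formed from $p_\sigma$ and $B^\sigma$. We claim that, for continuous $\psi$,

$$L^{-D}\operatorname{tr}\big(\psi(n/L)\,Y\big)\to\sum_\sigma\int_\sigma\psi\,dx\int_{T^D}\operatorname{tr}Y^\sigma(k)\,\frac{dk}{(2\pi)^D}.\tag{8}$$

Take $x$ in the interior of $\sigma$, and translate the lattice so that the site $\lfloor Lx\rfloor$ becomes the origin. On any fixed finite set of sites, $u$ is affine with gradient $s_{v,\sigma}$ once $L$ is large.

If $v\in\sigma$, the operators $W$, $\partial_aW$ and their adjoints agree eventually, on each basis vector, with those formed from $W_{v,\sigma}$. Being uniformly bounded, they converge strongly. So does $(W^\dagger W)^{-1}$, by the uniform lower bound on $W$. Also $\Pi\to1$ strongly, because $\varphi_v(x)>0$.

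If $v\notin\sigma$, then $\Pi\to0$ strongly. Finally $\chi_\sigma\to1$, and the other $\chi_{\sigma'}$ tend to zero. Thus $P$, $\partial_aP$, $B_a$ and $\partial_bB_a$ converge strongly to their counterparts for $\sigma$. By (7), the translated $Y$ converges strongly to $Y^\sigma$.

Let $\Gamma_J$ be the finite rank projection of $\mathcal K$ onto $\mathbb C^b$ and the coordinates $\tau<J$. Write the sum over sites as an integral over $x$. The faces of the simplices have measure zero, so dominated convergence proves (8) with $\Gamma_J$ inserted in both traces.

To remove $\Gamma_J$, use $Y=PYP$ and the Cauchy–Schwarz inequality:

$$\big|\operatorname{tr}\big(\psi\,(1-\Gamma_J)Y\big)\big|\le\sup|\psi|\;\|Y\|_{\rm op}\,\operatorname{tr}\big((1-\Gamma_J)P\big).$$

The supremum is over a fixed bounded region. By (6) and the truncated statement for $Y=P$ and $\psi=1$,

$$L^{-D}\operatorname{tr}\big((1-\Gamma_J)P\big)\to\sum_\sigma\operatorname{vol}\sigma\int_{T^D}\operatorname{tr}\big((1-\Gamma_J)p_\sigma(k)\big)\frac{dk}{(2\pi)^D}.$$

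The right side tends to zero as $J\to\infty$. This proves (8).

Now $A_a=in_aP+O(1)$ and $n_aP=O(L)$ in operator norm, while $\operatorname{rank}P=O(L^D)$. Let $(g,f,R)$ be the triple of the model. Equations (3) and (8) give

$$\begin{aligned}
L^{-D-2}\operatorname{tr}A_a^\dagger A_b&\to q^D\,g_{ab},\\
L^{-D-1}\operatorname{tr}F_{ab}^\dagger A_c&\to-q^D(2\pi q)^{-1}f_{abc},\\
L^{-D}\operatorname{tr}F_{ab}^\dagger F_{cd}&\to q^D(2\pi q)^{-2}R_{abcd}.
\end{aligned}$$

The triple of the matrices $-2\pi qLA_a$, with $\lambda^{-1}=(2\pi q)^2q^DL^{D+4}$, therefore converges to $(g,f,R)$. ∎

## IV. The $N\to\infty$ limit

We give $su(N)$ the inner product $\langle A,B\rangle_N=N^{-1}\operatorname{tr}A^\dagger B$.

**Theorem 1.** *A real table $f_{abc}$ is a limit in the sense of (1) if and only if it is totally antisymmetric, $\sum_cf_{abc}^2<\infty$ for all $a,b$, and*

$$\sum_j\left(f_{abj}f_{cdj}+f_{bcj}f_{adj}+f_{caj}f_{bdj}\right)=0\qquad\text{for all }a,b,c,d.\tag{9}$$

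*In that case the bases can be chosen for every $N$, orthonormal for $\langle\cdot,\cdot\rangle_N$. If (1) is weakened to convergence of each entry, then every totally antisymmetric table is a limit.*

We deduce this from its finite counterpart.

**Theorem 2.** *A triple is admissible if and only if it is the limit, as $N\to\infty$, of the triples of some $A_1^N,\dots,A^N_D\in su(N)$.*

*Proof of Theorem 2.* Conditions (A1)–(A3) are closed, so they are necessary.

Conversely, fix an admissible triple and $\varepsilon>0$. Multiplying matrices by $\beta/\alpha$ and $\lambda$ by $\alpha^4/\beta^2$ effects a rescaling. Lemma 2 and Proposition 3 thus give anti-Hermitian matrices $A_a$, of some size $M$, whose triple for some $\lambda>0$ is within $\varepsilon$ of the given one. Replacing $A_a$ by $A_a\oplus\bar A_a$ and halving $\lambda$, we may assume that they lie in $su(M)$.

Fix an integer $s\ge\lambda M$. The representation of $su(M)$ on $(\mathbb C^M)^{\otimes s}$ multiplies $\operatorname{tr}A^\dagger B$ by $sM^{s-1}$. Take $t=\lfloor\lambda N/(sM^{s-1})\rfloor$ copies of it. Since $tM^s\le N$, we can add trivial summands to obtain a homomorphism $su(M)\to su(N)$.

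This homomorphism pulls $\langle\cdot,\cdot\rangle_N$ back to $(tsM^{s-1}/N)\operatorname{tr}A^\dagger B$, and the coefficient tends to $\lambda$. For all large $N$ we therefore have a triple within $2\varepsilon$ of the given one. Letting $\varepsilon$ tend to zero slowly with $N$ completes the proof. ∎

*Proof of Theorem 1.* Every $f^N$ satisfies the three conditions. They pass to the limit (1), since (9) is a relation among inner products of rows.

Conversely, let $f$ satisfy them, and fix $n$. Choose $D\ge\max(n,2)$ with $\sum_{c>D}f_{abc}^2<1/n$ for $a,b\le n$. For indices up to $D$, put

$$g_{ab}=\delta_{ab},\qquad R_{abcd}=\sum_{j\ge1}f_{abj}f_{cdj}.$$

The triple $(g,f,R)$ satisfies (A1), and (A2) is (9). It satisfies (A3) because it is the Gram matrix in $\ell^2$ of the unit vectors and the rows $(f_{abj})_j$.

Take the matrices given by Theorem 2. Orthonormalizing them is a linear substitution which tends to the identity, so their triples $(g^N,f^N,R^N)$ still converge to $(g,f,R)$. Complete them to an orthonormal basis of $su(N)$. For $a,b\le n$,

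$$\sum_{c>D}(f^N_{abc})^2=R^N_{abab}-\sum_{c\le D}(f^N_{abc})^2\ \to\ \sum_{c>D}f_{abc}^2<\frac1n .$$

Hence there is an $N_n$ such that the sum in (1) is less than $5/n$ for all $a,b\le n$ and $N\ge N_n$. Take the $N_n$ increasing, and use the $n$th family of bases for $N_n\le N<N_{n+1}$. This proves (1).

For the last assertion, let $f$ be any totally antisymmetric table. Restrict the indices to $1,\dots,D$, and put $g_{ab}=\delta_{ab}$ and $R_{abcd}=t(\delta_{ac}\delta_{bd}-\delta_{ad}\delta_{bc})$. This triple is admissible for large $t$. Apply Theorem 2 and the same diagonal choice of bases. ∎

The last assertion shows that convergence of the individual structure constants does not even force the Jacobi identity. With the convergence (1), that identity is the only algebraic constraint beyond antisymmetry.

**Corollary 1.** *Let $\mathfrak g$ be a real Lie algebra of countably infinite dimension with an inner product. The inner product is invariant if and only if there are surjective linear maps $p_N:\mathfrak g\to su(N)$ such that, for all $x,y\in\mathfrak g$,*

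$$\langle p_Nx,p_Ny\rangle_N\to\langle x,y\rangle,\qquad\big\|[p_Nx,p_Ny]-p_N[x,y]\big\|_N\to0 .$$

*In particular, every such algebra with an invariant inner product is an $su(N)$ quasi-limit in the sense of [6].*

*Proof.* Invariance passes from $su(N)$ to the limit. Conversely, the Gram–Schmidt process gives an orthonormal vector space basis $x_a$ of $\mathfrak g$. Its structure constants satisfy the conditions of Theorem 1. Put $p_Nx_a=E_a$ for $a<N^2$, and $p_Nx_a=0$ otherwise. The squared norm of the error for the pair $x_a,x_b$ is at most the sum in (1). ∎

Theorem 2 also describes all trace inequalities, independent of $N$, which are quadratic in matrices and their commutators. Let $\Phi$ be a real quadratic form in variables $x_a$ and $y_{ab}=-y_{ba}$. Define $\Phi(A)$ by substituting $A_a$ for $x_a$ and $[A_a,A_b]$ for $y_{ab}$, and reading products as inner products.

**Corollary 2.** *We have $\Phi(A)\ge0$ for all $N$ and all $A\in su(N)^D$ if and only if $\Phi$ is a sum of squares of linear forms plus a linear combination of the forms*

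$$y_{ab}x_c+y_{ac}x_b,\qquad y_{ab}y_{cd}+y_{bc}y_{ad}+y_{ca}y_{bd}.$$

*Proof.* By Theorem 2, the inequality says that $\Phi$ is nonnegative on admissible triples. These are the positive semidefinite matrices in the linear subspace annihilated by the displayed forms. That subspace contains the identity matrix, which is positive definite. The dual of the intersection is therefore the sum of the positive semidefinite cone and the annihilator of the subspace [16]. ∎

For general trace-positive polynomials the corresponding statement already fails for quartics in three variables [17].

Corollary 1 makes the conclusion of [4] precise. The Hamiltonian vector fields on $T^2$ with trigonometric polynomial Hamiltonians form a limit. So does their direct sum with any countable-dimensional algebra that has an invariant inner product. Examples include loop algebras of compact Lie algebras, and countable-dimensional Poisson algebras of functions on any closed Poisson manifold with an invariant volume.

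On the other hand, the two translations of the torus cannot be added. The divergence-free fields $U=\sin x\,\partial_y$ and $V=\cos x\,\partial_y$ commute, and $[\partial_x,U]=V$. Invariance would force $\langle V,V\rangle=\langle\partial_x,[U,V]\rangle=0$.

Theorems 1 and 2 hold equally for the other classical series. The standard inclusions $su(N)\subset sp(N)$ and $su(\lfloor N/2\rfloor)\subset so(N)$ preserve the normalized trace form up to a factor tending to one.

Corollary 1 also applies to countable-dimensional Lie algebras of anti-Hermitian elements in any tracial von Neumann algebra. Some of these von Neumann algebras admit no matrix approximation as associative algebras, since Connes' embedding conjecture is false [18]. The Lie algebra analogue of that conjecture, in the form of Corollary 1, is true. There is no conflict, because our matrices need not be bounded in operator norm and their ordinary products are not controlled.

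All convergence here is in the Hilbert–Schmidt norm and concerns single commutators. We make no claim about rates, about iterated commutators, or about the operator norm convergence obtained for Kähler manifolds in [7].
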